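# Sharp tails and critical growth for damped rough differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnefoi, Chandra, Moinat and Weber proved that solutions of $dY=-|Y|^{m-1}Y\,dt+\sigma(Y)\,d\mathbf X$ come down from infinity, with a bound in terms of the Hölder norm of $\mathbf X$. We prove a stronger pathwise bound, in which a local counting functional replaces that norm. For fractional Brownian motion with $H\in(1/4,1)$ and bounded coefficients, this raises the tail exponent from any number below $2Hm$ to $\min\{2Hm+1,\,2H(m-1)+2\}$, which we show is optimal. We also prove coming down from infinity at the critical growth rate $|\sigma(y)|\sim K|y|^{1+H(m-1)}$ for small $K$, where no Hölder bound applies. There the tails are polynomial, with index of order $K^{-2}$. Above the critical rate, solutions can explode.

## 1. Introduction

### 1.1 Setting

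Let $m>1$, $\alpha\in(0,1)$, $p=1/\alpha$ and $N=\lfloor p\rfloor$. Let $\mathbf X$ be an $\alpha$-Hölder branched rough path over $\mathbb R^d$ on $[0,1]$. With $\mathfrak t$ ranging over decorated trees with $1\le|\mathfrak t|\le N$ vertices, put $|\mathbf X_{s,t}|=\max_{\mathfrak t}|\langle\mathbf X_{s,t},\mathfrak t\rangle|^{1/|\mathfrak t|}$ and
$$
[\mathbf X]_{\alpha,I}=\sup_{s<t\in I}\frac{|\mathbf X_{s,t}|}{(t-s)^\alpha},\qquad
\|\mathbf X\|_{p,I}^p=\sup_{\text{partitions of }I}\sum_i|\mathbf X_{t_i,t_{i+1}}|^p .
$$
We omit $I$ when $I=[0,1]$. For an ordinary path $h$, we write $\|h\|_{q,I}$ for its $q$-variation, and $h_{s,t}$ or $h(I)$ for an increment.

We study, in $\mathbb R^k$,
$$
dY=b(Y)\,dt+\sigma(Y)\,d\mathbf X .
$$
The drift $b$ is continuous and, for some $a\in(0,1]$,
$$
y\cdot b(y)\le-a|y|^{m+1},\qquad |b(y)|\le a^{-1}|y|^m\qquad\text{for }|y|\ge a^{-1}. \tag{1}
$$
The coefficient $\sigma$ is $C^N$ and, for some $K>0$, $\gamma\in\mathbb R$ and $\rho\le1$,
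$$
|D^j\sigma(y)|\le K\langle y\rangle^{\gamma-\rho j}\quad(0\le j\le N),\qquad \langle y\rangle=(1+|y|^2)^{1/2}. \tag{2}
$$
The *bounded case* is $\gamma=\rho=0$, and the *polynomial case* is $\rho=1$. Set
$$
\kappa_\alpha=\rho-\gamma+\alpha(m-\rho).
$$

Let $\Upsilon[\mathfrak t]$ be the elementary differentials of $\sigma$, let $S(\mathfrak t)$ be the symmetry factors, and put
$$
E_{s,t}(y)=\sum_{\mathfrak t}S(\mathfrak t)^{-1}\Upsilon[\mathfrak t](y)\langle\mathbf X_{s,t},\mathfrak t\rangle .
$$
Following Davie [Da], a *solution* on $[0,T]$, $T\le1$, is a continuous path such that, uniformly,
$$
Y_{s,t}=\int_s^tb(Y_u)\,du+E_{s,t}(Y_s)+o(t-s).
$$
The solutions considered in [BCMW] have this property, by coherence and the sewing lemma. Uniqueness is not assumed.

Constants $c,C$ may depend on $d,k,m,\alpha,a,\gamma,\rho$ and on the Hurst index $H$. They depend on $K$ only where we say so.

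### 1.2 Best previous results

Take $b(y)=-|y|^{m-1}y$ and $\kappa_\alpha>0$. In the bounded case, and in the polynomial case with $\gamma\ge1$, the main theorem of Bonnefoi, Chandra, Moinat and Weber [BCMW] is
$$
|Y_t|\le C_K\max\big\{t^{-1/(m-1)},\,[\mathbf X]_\alpha^{1/\kappa_\alpha}\big\}. \tag{3}
$$
Chevyrev and Gubinelli [CG] gave a proof by scaling, which covers more general coefficients and localises the norm in time. Their estimates agree with (3) in these two cases. The works [LY, Yi, ABZ] treat non-explosion and a priori bounds without using damping.

For fractional Brownian motion (fBm), (3) gives tails $\exp(-cR^{2\kappa_\alpha})$ with $\alpha<H$. This leaves two gaps.

* In the bounded case the exponent is below $2Hm$. For additive noise, Moinat and Weber [MW] obtain every exponent below $2H(m-1)+2$. The optimal multiplicative exponent is explicitly left open in [BCMW].
* In the polynomial case one needs $\gamma<\gamma_c:=1+H(m-1)$. The endpoint is out of reach because fBm is not $H$-Hölder.

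For $H=1/2$ and a fixed initial condition, Itô calculus handles both questions. It is not available for other $H$.

### 1.3 New results

Let $\mathcal N_\delta(I)$ be the least number of cuts needed to divide $I$ into intervals $J$ with $\|\mathbf X\|_{p,J}\le\delta$. This is a version of the greedy count of Cass, Litterer and Lyons [CLL]. Cutting into equal pieces shows that
$$
\mathcal N_\delta(I)\le|I|\,\big([\mathbf X]_{\alpha,I}/\delta\big)^p. \tag{4}
$$
Let $\varepsilon>0$ be the small constant fixed in Lemma 2. For $R\ge1$, call an interval *$R$-quiet* if each of its subintervals $J$ with $|J|\le R^{1-m}$ satisfies
$$
\mathcal N_{\varepsilon R^{\rho-\gamma}/K}(J)\le R^{1-\rho}.
$$
Define
$$
\mathcal R(\mathbf X)=\inf\{R\ge1:\ [0,1]\text{ is $r$-quiet for all }r\ge R\}.
$$

**Theorem A (pathwise bound).** Under (1) and (2), every solution satisfies
$$
|Y_t|\le C\max\big\{\min\{|Y_0|,\,t^{-1/(m-1)}\},\ \mathcal R(\mathbf X)\big\}.
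$$
If $\kappa_\alpha>0$, then $\mathcal R(\mathbf X)\le\max\{1,(K[\mathbf X]_\alpha/\varepsilon)^{1/\kappa_\alpha}\}$.

Thus Theorem A implies (3), and it is strictly stronger. For example, in the bounded case $\mathcal R\le\max\{1,\mathcal N_{\varepsilon/K}([0,1])\}$. The right side is invariant under time changes, which can make the Hölder norm arbitrarily large.

Now let $\mathbf X$ be the canonical lift [CQ] of a $d$-dimensional fBm $B$ with $H\in(1/4,1)$, and take $\alpha\in(1/4,H)$. Put
$$
\kappa=\rho-\gamma+H(m-\rho),\qquad \theta=2\kappa+(1-\rho)\min\{1,\,2-2H\},
$$
$$
U_t=\sup\{|Y_s|:\ t\le s\le T\le1,\ Y\text{ a solution on }[0,T]\}.
$$
The supremum includes all initial conditions. Upper bounds below hold in outer probability.

**Theorem B (tails and critical growth).** There is $K_0>0$ with the following property. Assume (1) and (2), with either $\kappa>0$, or $\kappa=0$ and $K\le K_0$. Then almost surely $U_t<\infty$ for all $t\in(0,1]$; in particular, no solution explodes. Moreover, for $R\ge Ct^{-1/(m-1)}$:

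1. If $\theta>0$, then $\mathbb P(U_t>R)\le Ce^{-cR^\theta}$, with constants that may depend on $K$.
2. If $\theta=0$, that is, if $\rho=1$ and $\gamma=\gamma_c$, then $\mathbb P(U_t>R)\le(tR^{m-1})^{-c/K^2}$.

**Theorem C (sharpness).** Let $k=1$ and $b(y)=-|y|^{m-1}y$.

1. Suppose that $\kappa>0$, or that $\kappa=0$, $\rho<1$ and $H\ge1/2$. For every $K>0$ there is a smooth $\sigma$ satisfying (2), with $d=2$, for which the solution started at $0$ obeys $\mathbb P(Y_1>R)\ge ce^{-CR^\theta}$ for $R\ge1$. These constants may depend on $K$.
2. If $\sigma(y)=K\langle y\rangle^{\gamma_c}$ and $K$ is small, then for every initial condition $\mathbb P(Y_1>R)\ge R^{-C/K^2}$ for $R\ge2$.
3. If $\sigma(y)=K\langle y\rangle^\gamma$ with $\gamma>\gamma_c$ and $K>0$, then the probability of explosion before time $1$ tends to $1$ as $Y_0\to\infty$.

For the two classes treated in [BCMW], the comparison is as follows.

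| Coefficients | Tail exponent from (3) | This paper |
|---|---|---|
| bounded | any number below $2Hm$ | $\min\{2Hm+1,\,2H(m-1)+2\}$, optimal |
| polynomial, $\gamma<\gamma_c$ | any number below $2(\gamma_c-\gamma)$ | $2(\gamma_c-\gamma)$, optimal |
| polynomial, $\gamma=\gamma_c$, small $K$ | no bound | polynomial tail, index of optimal order $K^{-2}$ |
| polynomial, $\gamma>\gamma_c$ | no bound | explosion can occur |

So the worst-case exponent for bounded multiplicative noise equals the additive exponent exactly when $H\ge1/2$. In the second row the upper bound gains only the endpoint, for which localised norms as in [CG] should also suffice. The main gains are in the first and third rows.

We do not determine the best $K_0$. We also do not prove a matching lower bound when $\kappa=0$, $\rho<1$ and $H<1/2$.

## 2. The pathwise bound

The first lemma is Davie's local estimate [Da], with a drift added.

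**Lemma 1.** Suppose $|D^j\sigma|\le1$ on $\mathbb R^k$ for $0\le j\le N$. Let $Y,G$ be continuous on an interval $J$, with $|G_{s,t}|\le L(t-s)/|J|$ and, uniformly,
$$
Y^\natural_{s,t}:=Y_{s,t}-G_{s,t}-E_{s,t}(Y_s)=o(t-s).
$$
There are $\delta_0,C>0$, depending only on $L,\alpha,d,k$, such that $\|\mathbf X\|_{p,J}\le\delta\le\delta_0$ implies $|Y_{s,t}-G_{s,t}|\le C\delta$ on $J$.

*Proof.* Take $0<\delta\le1$. The function
$$
\omega(s,t)=\delta^{-p}\|\mathbf X\|_{p,[s,t]}^p+(t-s)/|J|
$$
is superadditive and at most $2$. The supremum and the Lipschitz constant of $E_{s,t}$ are at most $C\delta\,\omega(s,t)^{1/p}$. For $s\le u\le t$,
$$
\big|E_{s,u}(y)+E_{u,t}\big(y+E_{s,u}(y)\big)-E_{s,t}(y)\big|\le C\|\mathbf X\|_{p,[s,t]}^{N+1}. \tag{5}
$$
To see this, expand each $\Upsilon[\mathfrak t](y+E_{s,u}(y))$ about $y$ to order $N-|\mathfrak t|$. The remainder uses at most $N$ derivatives of $\sigma$. All terms of total degree at most $N$ cancel, by Chen's relation and the composition law for B-series ([HLW, §III.1]; see [BCMW, §3] for decorated trees).

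The quantity $M=\sup_{s<t}|Y^\natural_{s,t}|/\omega(s,t)$ is finite. We have
$$
Y^\natural_{s,t}-Y^\natural_{s,u}-Y^\natural_{u,t}=E_{s,u}(Y_s)+E_{u,t}(Y_u)-E_{s,t}(Y_s),
$$
where $Y_u=Y_s+E_{s,u}(Y_s)+G_{s,u}+Y^\natural_{s,u}$. Put $\eta=(N+1)/p\in(1,1+1/p]$. By (5) and the Lipschitz bound, the displayed expression has norm at most $C\delta(1+M)\omega(s,t)^\eta$.

A partition of $[s,t]$ into $n\ge2$ intervals has an interior point $t_i$ with $\omega(t_{i-1},t_{i+1})\le2\omega(s,t)/(n-1)$. Removing such points one at a time gives
$$
\Big|Y^\natural_{s,t}-\sum_iY^\natural_{t_i,t_{i+1}}\Big|\le C\delta(1+M)\omega(s,t)^\eta .
$$
The sum tends to zero with the mesh, so $M\le C\delta(1+M)$. For small $\delta_0$ this gives $M\le C\delta$, and the lemma follows. ∎

Put $\lambda=2^{1/(m-1)}$.

**Lemma 2 (descent).** There are $\varepsilon,\Lambda>0$, independent of $K$, with the following property. Let $R\ge2/a$, let $[s,t]$ be $R$-quiet, and let $Y$ be a solution with $|Y_s|\le\lambda R$. Then:

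(i) $|Y|<2\lambda R$ on $[s,t]$.

(ii) If $t-s\ge\Lambda R^{1-m}$, then $|Y_t|\le R$.

*Proof.* Let $\mathcal A=\{R/2\le|y|\le2\lambda R\}$.

*Step 1: short intervals.* Suppose $Y$ stays in $\mathcal A$ on $J=[u,v]$, where
$$
|J|\le R^{\rho-m},\qquad\|\mathbf X\|_{p,J}\le\varepsilon R^{\rho-\gamma}/K. \tag{6}
$$
Multiply $\sigma$ by a cutoff $\chi(\cdot/R)$ that equals $1$ near $\mathcal A$ and is supported in $\{R/4\le|y|\le4\lambda R\}$. Since $R^{-1}\le R^{-\rho}$, the product $\tilde\sigma$ satisfies $|D^j\tilde\sigma|\le C_0KR^{\gamma-\rho j}$.

The path $R^{-\rho}Y$ solves the equation with coefficient $(C_0KR^\gamma)^{-1}\tilde\sigma(R^\rho\,\cdot)$, driven by the dilation of $\mathbf X$ by $C_0KR^{\gamma-\rho}$. This driver has $p$-variation at most $C_0\varepsilon$ on $J$. The rescaled drift is bounded by $CR^{m-\rho}\le C/|J|$. For small $\varepsilon$, Lemma 1 shows that $V_r=Y_u+\int_u^rb(Y)$ satisfies
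$$
|Y_r-V_r|\le C\varepsilon R^\rho\le C\varepsilon R\qquad(r\in J).
$$
Hence $\big|V/|V|-Y/|Y|\big|\le C\varepsilon$. Put $c_0=a2^{-m-2}$. By (1), for small $\varepsilon$,
$$
\frac{d}{dr}|V_r|=\frac{V_r}{|V_r|}\cdot b(Y_r)\le-a(R/2)^m+C\varepsilon R^m\le-2c_0R^m .
$$
Therefore
$$
|Y_v|-|Y_u|\le-2c_0R^m(v-u)+C\varepsilon R^\rho. \tag{7}
$$

*Step 2: arbitrary intervals.* Suppose only that $Y$ stays in $\mathcal A$ on $[u,v]\subset[s,t]$. Divide $[u,v]$ into at most $1+(v-u)R^{m-1}$ intervals of length at most $R^{1-m}$. In each, at most $R^{1-\rho}$ cuts achieve the first condition in (6). By quietness, at most $R^{1-\rho}$ further cuts achieve the second. Each interval thus yields at most $3R^{1-\rho}$ pieces. Summing (7) and fixing $\varepsilon$ small gives
$$
|Y_v|-|Y_u|\le R/4-c_0R^m(v-u). \tag{8}
$$

*Step 3: conclusion.* By (8), $|Y|$ cannot cross from $\lambda R$ to $2\lambda R$. This proves (i).

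For (ii), take $\Lambda=\lambda/c_0$. If $|Y|>R/2$ throughout $[s,t]$, then (8) gives $|Y_t|\le R/4$, a contradiction. So there is a last time $u\in[s,t]$ with $|Y_u|\le R/2$. Either $u=t$, or (8) on $[u,t]$ gives $|Y_t|\le3R/4$. ∎

**Proof of Theorem A.** Let $R>\max\{\mathcal R(\mathbf X),2/a\}$. If $R\ge|Y_0|$, then Lemma 2(i) gives $|Y_t|\le2\lambda R$.

Suppose next that $2\Lambda R^{1-m}\le t$. We claim that $|Y_t|\le R$. Put $t_0=t$ and
$$
t_{i+1}=t_i-\Lambda(\lambda^iR)^{1-m}=t_i-2^{-i}\Lambda R^{1-m}.
$$
All these times are positive. If $|Y_t|>R$, then Lemma 2(ii) gives inductively $|Y_{t_i}|>\lambda^iR$. This contradicts the boundedness of $Y$ on $[0,t]$. Together, the two bounds prove the first assertion.

For $|J|\le r^{1-m}$, (4) gives
$$
\mathcal N_{\varepsilon r^{\rho-\gamma}/K}(J)\le r^{1-\rho}\big(K[\mathbf X]_\alpha\,r^{-\kappa_\alpha}/\varepsilon\big)^p .
$$
This proves the second assertion. ∎

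## 3. Gaussian tools

We realise $B$ on its canonical path space and write $\mathbf X(w)$ for the lift of a sample path $w$. Let $\mathcal H$ be the Cameron–Martin space. Define $q$ by $1/q=\min\{1,H+\frac12\}$. Since $\alpha>1/4$, we can fix $\bar q\in(q,\min\{2,p\})$ with $1/\bar q+1/p>1$.

We use the following standard facts. For (G1)–(G3), see [FV, Theorem 9.33 and Chapter 15] and [CLL]. For (G4), see [Le].

**(G1)** The law of $|I|^{\alpha-H}[\mathbf X]_{\alpha,I}$ does not depend on $I$ and has all moments.

**(G2)** For $w$ in a set of full measure and all $h\in\mathcal H$, the lift $\mathbf X(w+h)$ is the translate of $\mathbf X(w)$ by $h$, and for all $I$,
$$
\|\mathbf X(w+h)\|_{p,I}\le C_1\big(\|\mathbf X(w)\|_{p,I}+\|h\|_{\bar q,I}\big).
$$
All events called $G$ below are intersected with this set.

**(G3)** $\mathbb P([\mathbf X]_\alpha\le\delta)>0$ for every $\delta>0$.

**(G4)** If $\mathbb P(G)\ge1/2$, then outside an event of probability at most $e^{-r^2/2}$, the sample path can be written as $w+h$ with $w\in G$ and $\|h\|_{\mathcal H}\le r$ (Borell's inequality). If $G$ is symmetric, then $\mathbb P(G+h)\ge e^{-\|h\|_{\mathcal H}^2/2}\,\mathbb P(G)$.

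A *box* is a pair of integers $Q=(n,j)$ with $1\le j<2^n$. Associate with it the intervals
$$
I_Q=[j2^{-n},(j+1)2^{-n}],\qquad I_Q^*=[(j-\tfrac12)2^{-n},(j+1)2^{-n}].
$$
Let $\ell_Qh$ be the affine function that agrees with $h$ at the endpoints of $I_Q^*$. Put
$$
\eta_Q(h)=2^{nH}\|h-\ell_Qh\|_{\bar q,I_Q^*}.
$$

**Lemma 3.** For $h\in\mathcal H$:

(i) $\|h\|_{\bar q,I}\le\|h\|_{q,I}\le C|I|^H\|h\|_{\mathcal H}$.

(ii) $\sum_Q\eta_Q(h)^2\le C\|h\|_{\mathcal H}^2$, where the sum is over all boxes.

(iii) If $\phi\in C_c^\infty((0,1);\mathbb R^d)$ and $[t_i,t_i+\tau_i]\subset[0,1]$ are finitely many non-overlapping intervals, then
$$
\Big\|\sum_i\delta_i\,\phi\big((\cdot-t_i)/\tau_i\big)\Big\|_{\mathcal H}^2\le C_\phi\sum_i\delta_i^2\tau_i^{-2H}.
$$

*Proof.* We may take $d=1$.

(i) This is known [FGGR]; here is a short proof. For a partition $(I_i)$ of $I$, let $\Gamma_{ij}=\mathbb E[B(I_i)B(I_j)]$. For real $\beta_i$,
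$$
\Big(\sum_i\beta_ih(I_i)\Big)^2\le\|h\|_{\mathcal H}^2\sum_{i,j}\beta_i\beta_j\Gamma_{ij}.
$$
If $H\ge1/2$, the $\Gamma_{ij}$ are nonnegative and sum to $|I|^{2H}$. Choosing $\beta_i=\pm1$ gives the claim.

If $H<1/2$, the off-diagonal entries are nonpositive, and the row sums $\mathbb E[B(I_i)B(I)]$ are nonnegative. Hence $\sum_j|\Gamma_{ij}|\le2|I_i|^{2H}$, and the double sum is at most $2\sum_i\beta_i^2|I_i|^{2H}$. Choosing $\beta_i=h(I_i)|I_i|^{-2H}$ gives $\sum_ih(I_i)^2|I_i|^{-2H}\le2\|h\|_{\mathcal H}^2$. Now apply Hölder's inequality, using $q/2+qH=1$.

(ii) By the spectral representation of fBm, $\mathcal H$ consists of the restrictions to $[0,1]$ of the real functions
$$
h(t)=\int_{\mathbb R}(e^{itx}-1)|x|^{-H-1/2}g(x)\,dx,\qquad g\in L^2,
$$
and $\|h\|_{\mathcal H}=c_H\inf\|g\|_{L^2}$. For $l\in\mathbb Z$, let $a_l$ be the $L^2$ norm of $g$ on $\{2^l\le|x|<2^{l+1}\}$. Splitting the integral accordingly gives $h=\sum_l(f_l-f_l(0))$ pointwise, where
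$$
\|f_l^{(i)}\|_{L^2(\mathbb R)}\le C2^{l(i-H-1/2)}a_l\qquad(i=0,1,2).
$$
Consider the seminorm $\eta^{(n)}(f)=\big(\sum_j\eta_{(n,j)}(f)^2\big)^{1/2}$. It is lower semicontinuous under pointwise convergence. For fixed $n$, the intervals $I^*_{(n,j)}$ have bounded overlap.

For $l\le n$, use $\|f-\ell_Qf\|_{\bar q,I_Q^*}\le|I_Q^*|^{3/2}\|f''\|_{L^2(I_Q^*)}$. This gives
$$
\eta^{(n)}(f_l)\le C2^{-(n-l)(3/2-H)}a_l .
$$

For $l>n$, divide $I_Q^*$ into intervals $J$ of length $2^{-l}$, and put
$$
v_J=\sup_J|f_l|+\int_J|f_l'|\le C\big(2^{l/2}\|f_l\|_{L^2(J)}+2^{-l/2}\|f_l'\|_{L^2(J)}\big).
$$
In any partition, the increments inside one $J$ contribute at most $v_J^{\bar q}$ to the $\bar q$-variation sum. Every other increment is bounded by the suprema over the two intervals containing its endpoints, and each $J$ is used in this way at most twice. Hence
$$
\|f_l-\ell_Qf_l\|_{\bar q,I_Q^*}\le2\|f_l\|_{\bar q,I_Q^*}\le C\Big(\sum_Jv_J^{\bar q}\Big)^{1/\bar q}\le C2^{(l-n)(1/\bar q-1/2)}\Big(\sum_Jv_J^2\Big)^{1/2}.
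$$
Squaring and summing over $j$ gives
$$
\eta^{(n)}(f_l)\le C2^{-(l-n)(H+1/2-1/\bar q)}a_l .
$$
Both decay rates are positive. Thus $\eta^{(n)}(h)\le C\sum_l2^{-c|n-l|}a_l$, and Young's convolution inequality proves (ii).

(iii) The summands have disjoint supports. So the map from $(\delta_i)$ to their sum is bounded from $\ell^2$ with weights $\tau_i$ into $L^2(\mathbb R)$, and from $\ell^2$ with weights $\tau_i^{-3}$ into $W^{2,2}(\mathbb R)$. By interpolation, it is bounded from $\ell^2$ with weights $\tau_i^{-2H}$ into $W^{H+1/2,2}(\mathbb R)$. The sum vanishes at $0$, so the spectral representation gives the claim. ∎

## 4. Proof of Theorem B(1)

We first show that
$$
\mathbb E\,\mathcal N_\delta(I)\le C|I|\delta^{-1/H}. \tag{9}
$$
Make at most $|I|\delta^{-1/H}$ cuts to obtain intervals $J$ with $|J|\le\delta^{1/H}$. By (4), (G1) and $pH>1$,
$$
\mathbb E\,\mathcal N_\delta(J)\le C(|J|\delta^{-1/H})^{pH}\le C|J|\delta^{-1/H}.
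$$
Summing over $J$ proves (9).

Fix $S\ge1$ and an interval $I$ with $|I|\le2S^{1-m}$. Put
$$
\delta=\frac{\varepsilon\,2^{-|\rho-\gamma|}S^{\rho-\gamma}}{2C_1K}.
$$
By (9), $\mathbb E\,\mathcal N_\delta(I)\le C(KS^{-\kappa})^{1/H}S^{1-\rho}$. Choose $K_0$ so that this is at most $S^{1-\rho}/4$ whenever $KS^{-\kappa}\le K_0$. Under the hypotheses of the theorem, that condition holds for all large $S$. For such $S$, the event $G=\{\mathcal N_\delta(I)\le S^{1-\rho}/2\}$ has probability at least $1/2$.

Let $w\in G$ and $\|h\|_{\mathcal H}\le r$. The function $(s,t)\mapsto\|h\|^q_{q,[s,t]}$ is continuous and superadditive. By Lemma 3(i), at most $(Cr|I|^H/\delta)^q$ cuts therefore divide $I$ into pieces on which $h$ has $q$-variation at most $\delta$. Since
$$
\theta/2=\rho-\gamma+H(m-1)+(1-\rho)/q,
$$
this number is at most $S^{1-\rho}/2$ when $r=cS^{\theta/2}/K$ with $c$ small.

Take the common refinement of the partitions for $w$ and for $h$. By (G2), the lift $\mathbf X(w+h)$ satisfies $\mathcal N_{2C_1\delta}(I)\le S^{1-\rho}$. Borell's inequality gives
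$$
\mathbb P\big(\mathcal N_{2C_1\delta}(I)>S^{1-\rho}\big)\le e^{-cS^\theta/K^2}. \tag{10}
$$

Choose at most $CS^{m-1}$ such intervals $I$ so that every subinterval of $[0,1]$ of length at most $S^{1-m}$ lies in one of them. If the event in (10) fails for each of them, then $[0,1]$ is $R$-quiet for all $R\in[S,2S]$. Summing over dyadic levels, we obtain for large $R$
$$
\mathbb P(\mathcal R(\mathbf X)>R)\le C\sum_{i\ge0}(2^iR)^{m-1}e^{-c(2^iR)^\theta/K^2}\le C_Ke^{-c_KR^\theta}.
$$
Theorem A now gives the tail bound, and hence the finiteness of $U_t$. ∎

## 5. Proof of Theorem B(2)

Here $\rho=1$ and $\gamma-1=H(m-1)$. The noise and the drift have the same scaling, so the probability that a box fails to be quiet no longer decays at fine scales.

Instead, we show that a large solution forces a long chain of boxes, a fixed fraction of which carry large noise. We exclude such chains by a Peierls count, in the spirit of Lipschitz percolation [DDGHS]. For $H>1/2$, a single linear trend can make the noise large in many boxes at low cost. Step 2 deals with this.

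### Step 1: a large solution forces a terminating orbit

Fix $A\ge2/a$ with $\Lambda A^{1-m}\le1/2$. Put $R_n=A\lambda^n$ and $\mu=\varepsilon A^{1-\gamma}/K$. For a sample path $x$ and a box $Q=(n,j)$, define
$$
\xi_Q(x)=2^{nH}\|\mathbf X(x)\|_{p,I_Q^*},\qquad s_Q(x)=2^{nH}|x(I_Q^*)|,\qquad\zeta_Q=\xi_Q+Ds_Q .
$$
Here $D$ is a constant so large that $\vartheta:=2^{H-1}(1+C_1/D)<1$. Note that $s_Q\le C\xi_Q$.

Call $Q$ *good* if $\zeta_Q(x)\le\mu$, and *bad* otherwise. Since $\varepsilon R_n^{1-\gamma}/K=\mu2^{-nH}$, the interval $I_Q^*$ is $R_n$-quiet whenever $Q$ is good.

For $j\ge2$, the *parent* of $Q$ is $P=(n-1,\lfloor j/2\rfloor)$. It satisfies $I_Q\subset I_P$ and $I_Q^*\subset I_P^*$. Define
$$
\Phi(n,j)=\begin{cases}(n+1,\,2j-1)&\text{if $(n,j)$ is good},\\ (n-1,\,\lfloor j/2\rfloor)&\text{if $(n,j)$ is bad}.\end{cases}
$$
The *orbit* of a box is obtained by iterating $\Phi$. It *terminates* if it reaches a box with $j=1$.

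An orbit never repeats a box. Indeed, a good step strictly decreases $j2^{-n}$, while a bad step does not increase $j2^{-n}$ and strictly decreases $n$.

Given a solution $Y$ on $[0,T]$, call $Q=(n,j)$ *high* if $|Y_t|>R_n$ for some $t\in I_Q\cap[0,T]$. The parent of a high box is high. If $Q$ is high and good, then Lemma 2(ii) on $[(j-\frac12)2^{-n},t]$ gives
$$
|Y_{(j-1/2)2^{-n}}|>R_{n+1},
$$
so $(n+1,2j-1)$ is high. Thus $\Phi$ maps high boxes to high boxes. Since $Y$ is bounded, only finitely many boxes are high. Therefore **the orbit of any box that is high for some solution terminates**. The orbit itself depends only on the noise.

Let $Q_0=(n,j),Q_1,\dots,Q_L$ be a terminating orbit with $j\ge2$ and with $L_b$ bad steps. A good step multiplies the second coordinate by at least $3/2$, and a bad step by at least $1/3$. Hence $j(3/2)^{L-L_b}\le3^{L_b}$. Since $3<(3/2)^3$,
$$
L\ge\log_3j,\qquad L_b\ge L/4. \tag{11}
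$$

### Step 2: an inequality along the orbit

Write $x=w+h$, with $w$ as in (G2) and $h\in\mathcal H$. Put $e_P=\xi_P(w)+\eta_P(h)$. We claim that, if $P$ is the parent of $Q$,
$$
\zeta_Q(x)\le\vartheta\,\zeta_P(x)+C_2\,e_P. \tag{12}
$$
Let $\nu=s_Q(\ell_Ph)$. On $I_Q^*$, write $h=\ell_Ph+(h-\ell_Ph)$. Using (G2) for the first bound, we get
$$
\xi_Q(x)\le C_1\nu+Ce_P,\qquad s_Q(x)\le\nu+Ce_P .
$$
Since $|I_P^*|=2|I_Q^*|$,
$$
\nu=2^{H-1}s_P(h)\le2^{H-1}s_P(x)+Ce_P .
$$
These bounds and $Ds_P\le\zeta_P$ prove (12).

Suppose now that $Q_0,\dots,Q_L$ is a terminating orbit for $x$. Put $z_i=\max\{\zeta_{Q_i}(x),\mu\}$. At a good step, $z_i=\mu\le z_{i+1}$. At a bad step, (12) gives
$$
z_i\le z_{i+1}-(1-\vartheta)\mu+C_2e_{Q_{i+1}}.
$$
Summing over $i$ yields
$$
(1-\vartheta)\mu L_b\le\zeta_{Q_L}(x)+C_2\sum_{i=1}^Le_{Q_i}.
$$
By (G2) and Lemma 3(i), $\zeta_{Q_L}(x)\le C(\xi_{Q_L}(w)+\|h\|_{\mathcal H})$. The boxes are distinct, so Lemma 3(ii) gives $\sum_{i=1}^L\eta_{Q_i}(h)\le C\sqrt L\,\|h\|_{\mathcal H}$. With (11), we conclude that
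$$
\mu L\le C_3\Big(\sum_{i=1}^L\xi_{Q_i}(w)+\sqrt L\,\|h\|_{\mathcal H}\Big). \tag{13}
$$

### Step 3: counting orbits

Fix a deterministic sequence $Q_0,\dots,Q_L$ that could be a terminating orbit. By (G1), $\mathbb E\,\xi_Q\le C$ for every box. So for a suitable constant $C_4$, the event
$$
G=\Big\{w:\ \sum_{i=1}^L\xi_{Q_i}(w)\le C_4L\Big\}
$$
has probability at least $1/2$.

Take $K_0$ so small that $\mu\ge2C_3C_4$. If $x=w+h$ has this orbit and $w\in G$, then (13) forces $\|h\|_{\mathcal H}\ge\mu\sqrt L/(2C_3)$. By Borell's inequality, this orbit occurs with probability at most $e^{-c\mu^2L}$.

There are at most $2^L$ candidate sequences with $L$ steps from a given box. After decreasing $K_0$ again, (11) gives
$$
\mathbb P\big(\text{the orbit of $(n,j)$ terminates}\big)\le\sum_{L\ge\log_3j}2^Le^{-c\mu^2L}\le j^{-2\chi},\qquad\chi=c'K^{-2}\ge2 .
$$

Given $R$ and $t$, choose $n$ with $R_n\le R<R_{n+1}$ and put $j_0=\lceil2^nt\rceil-1$. If $tR^{m-1}$ exceeds a large constant, then $j_0\ge(tR^{m-1})^{1/2}\ge2$. The intervals $I_{(n,j)}$ with $j_0\le j<2^n$ cover $[t,1]$. By Step 1,
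$$
\mathbb P(U_t>R)\le\sum_{j\ge j_0}j^{-2\chi}\le j_0^{-\chi}\le(tR^{m-1})^{-\chi/2}.
$$
Letting $R\to\infty$ gives the finiteness of $U_t$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

In this section $\sigma$ is smooth and $b(y)=-|y|^{m-1}y$ has a locally Hölder derivative. We use the standard local theory for geometric rough paths [FV, Chapters 9, 10 and §12.1]. Solutions exist and are unique up to explosion, and they obey the chain rule. Translation by a smooth path is continuous. The solution map is uniformly continuous on bounded sets of drivers, uniformly over noise coefficients bounded in $C_b^{N+1}$ and drifts bounded in $C_b^{1+\nu}$, for fixed $\nu>0$.

### 6.1 Part (1)

Oscillating Cameron–Martin shifts were used to obtain lower tail bounds without damping in [BG, BGW]. We use loops that speed up as the solution grows, so that they overcome the drift. In this subsection, constants may depend on $K$.

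**Reduction.** It suffices to prove, whenever $\kappa>0$, a lower bound with exponent $2\kappa+1-\rho$. For $H<1/2$ this exponent is $\theta$. For $H\ge1/2$, apply the result with $\rho$ replaced by $1$. This makes (2) more restrictive, and the new value of $2\kappa$ is $2(1-\gamma+H(m-1))=\theta>0$.

**The coefficients.** Assume $\kappa>0$. The function $\psi(y)=\int_0^y\langle z\rangle^{-\rho}dz$ is a diffeomorphism of $\mathbb R$. Set
$$
\sigma(y)=K'\langle y\rangle^\gamma\big(\cos\psi(y),\ \sin\psi(y)\big).
$$
Since $|\psi^{(j)}|\le C_j\langle y\rangle^{-\rho j}$ for $j\ge1$, condition (2) holds for small $K'>0$. The solution does not depend on the choice of $\alpha$, so we may take $\alpha<H$ with $\kappa_\alpha\ge0$.

For $i\ge0$ and a small $\varepsilon_1\in(0,1)$, put
$$
y_i=\psi^{-1}(2\pi i),\qquad r_i=\langle y_i\rangle,\qquad\delta_i=r_i^{\rho-\gamma},\qquad\tau_i=\varepsilon_1r_i^{\rho-m}.
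$$
Every derivative of $v\mapsto\log\langle\psi^{-1}(v)\rangle$ is bounded, because $d/dv=\langle y\rangle^\rho\,d/dy$ and $\rho\le1$. In particular, $\langle y\rangle\asymp r_i$ when $|\psi(y)-2\pi i|\le4\pi$. Thus, for each real $s$,
$$
\sum_{i<n}r_i^s\le C_s\int_0^{y_n}\langle y\rangle^{s-\rho}\,dy. \tag{14}
$$
Taking $s=\rho-m$ shows that $\sum_{i\ge0}\tau_i\le1$ for small $\varepsilon_1$.

For $|W|\le4\pi$ and $y=\psi^{-1}(2\pi i+W)$, define
$$
a_i(W)=K'(\langle y\rangle/r_i)^{\gamma-\rho},\qquad b_i(W)=b(y/r_i)\,(\langle y\rangle/r_i)^{-\rho}.
$$
Uniformly in $i$, the functions $a_i$ are bounded below by a positive constant and bounded in every $C^j$. The functions $b_i$ are uniformly bounded in $C^{1+\nu}$ for some $\nu>0$.

**One loop.** Let $\phi\in C_c^\infty((0,1);\mathbb R^2)$ go once around the square with successive vertices $(0,0),(\ell,0),(\ell,\ell),(0,\ell)$, monotonically along each side. Consider
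$$
dW=a_i(W)\,(\cos W\,d\phi^1+\sin W\,d\phi^2),\qquad|W_0|\le1 .
$$
On side number $j=0,1,2,3$, parametrised by arclength, this reads $W'=a_i(W)\cos(W-j\pi/2)$. For large $\ell$, independent of $i$, this side maps $[j\pi/2-1,\,j\pi/2+1]$ into $[(j+1)\pi/2-\frac12,\,(j+1)\pi/2]$. Fix such an $\ell$. Then $W$ stays in $[-1,2\pi]$, and $|W_1-2\pi|\le1/2$.

**Many loops.** Given $R\ge1$, let $n$ be the least integer with $2\pi n-1>\psi(R)$. Then $y_n\le CR$. Put $t_i=1-\sum_{i\le l<n}\tau_l$ and
$$
h=\sum_{i<n}\delta_i\,\phi\big((\cdot-t_i)/\tau_i\big),\qquad G=\{w:[\mathbf X(w)]_\alpha\le\varepsilon_1\}.
$$
Let $w\in G$, and let $Y$ be the solution from $0$ driven by $\mathbf X(w+h)$.

On $[0,t_0]$ we have $h=0$. The solution with zero driver is identically $0$, so by continuity $|\psi(Y_{t_0})|\le1$ when $\varepsilon_1$ is small.

On $[t_i,t_{i+1}]$, the path $W_s=\psi(Y_{t_i+s\tau_i})-2\pi i$ solves
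$$
dW=\varepsilon_1b_i(W)\,ds+a_i(W)\,(\cos W,\sin W)\,d(T_\phi\hat{\mathbf X})
$$
as long as $|W|\le4\pi$. Here $T_\phi$ is translation by $\phi$, and $\hat{\mathbf X}$ is $\mathbf X(w)$ restricted to $[t_i,t_{i+1}]$, reparametrised to $[0,1]$ and dilated by $1/\delta_i$. It satisfies
$$
[\hat{\mathbf X}]_\alpha\le\varepsilon_1\tau_i^\alpha/\delta_i\le\varepsilon_1r_i^{-\kappa_\alpha}\le\varepsilon_1 .
$$
By uniform continuity of the solution map, we can fix $\varepsilon_1$, independent of $i$ and $R$, such that whenever $|W_0|\le1$ the path $W$ stays within $1/2$ of the one-loop solution. Then $|W_1-2\pi|\le1$. By induction, $\psi(Y_1)\ge2\pi n-1$, so $Y_1>R$.

Finally, Lemma 3(iii) and (14) give
$$
\|h\|_{\mathcal H}^2\le C\sum_{i<n}r_i^{2\kappa}\le CR^{2\kappa+1-\rho}.
$$
The event $G$ is symmetric, does not depend on $R$, and has positive probability by (G3). By (G4),
$$
\mathbb P(Y_1>R)\ge\mathbb P(G+h)\ge c\exp(-CR^{2\kappa+1-\rho}).\qquad∎
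$$

### 6.2 Reduction of parts (2) and (3) to additive noise

Let $d=1$ and $\sigma=K\langle y\rangle^\gamma$, with $\gamma\ge\gamma_c>1$. Put $F(y)=\int_y^\infty\langle z\rangle^{-\gamma}dz$ and $z_*=F(-\infty)<\infty$. Until explosion, $Z=F(Y)$ takes values in $(0,z_*)$ and solves
$$
dZ=g(Z)\,dt-K\,dB,\qquad g(F(y))=|y|^{m-1}y\,\langle y\rangle^{-\gamma}. \tag{15}
$$
We have $g\ge0$ on $(0,F(0)]$. Since $F(y)\asymp\langle y\rangle^{1-\gamma}$ for $y\ge0$, we also have
$$
g(z)\le C_5z^{-\beta}\quad\text{on }(0,z_*),\qquad\beta=\max\Big\{0,\frac{m-\gamma}{\gamma-1}\Big\}.
$$
Here $\beta=1/H-1$ if $\gamma=\gamma_c$, and $\beta<1/H-1$ if $\gamma>\gamma_c$.

### 6.3 Part (2)

Take $K\le1$ so small that the solution is global, by Theorem B. Fix $D\ge z_*$ with $C_5D^{-\beta}/H\le D$. Let $z=F(R)$ and $\tilde B_u=B_1-B_{1-u}$, which is again an fBm. We claim that $Y_1>R$ on the event
$$
G=\{K\tilde B_u\ge2Du^H-z/2\ \text{ for all }u\in[0,1]\}.
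$$
Suppose instead that $Z_1\ge z$. Since $Z_0<D$, there is a first $u\in(0,1]$ with $Z_{1-u}=Du^H$. Using (15) and $1-H\beta=H$, we get
$$
Z_{1-u}\ge z+K\tilde B_u-C_5\int_0^u(Dv^H)^{-\beta}dv\ge z/2+Du^H,
$$
a contradiction.

Let $M\ge1$ be the least integer with $2D\,2^{-MH}\le z/4$. Then $M\le C\log R$. The event $G$ contains the intersection of the events
$$
G_0=\{K\tilde B\ge-z/4\text{ on }[0,2^{-M}]\},\qquad G_i=\{K\tilde B_u\ge2Du^H\text{ on }[2^{-i},2^{1-i}]\}\quad(1\le i\le M).
$$
All covariances $\mathbb E[\tilde B_u\tilde B_v]$ are nonnegative. Slepian's inequality, comparing with independent copies on these intervals, gives $\mathbb P(G)\ge\prod_{i=0}^M\mathbb P(G_i)$.

By scaling, $\mathbb P(G_0)\ge c$, and $\mathbb P(G_i)=\mathbb P(G_1)$ for $i\ge1$. The function $h(u)=2(2D/K+1)\,\mathbb E[B_uB_1]$ has Cameron–Martin norm at most $C/K$, and it is at least $2D/K+1$ on $[1/2,1]$. Shifting the event $\{\sup_{[0,1]}|\tilde B|\le1\}$ by $h$ and applying (G4) gives $\mathbb P(G_1)\ge e^{-C/K^2}$. Hence $\mathbb P(Y_1>R)\ge R^{-C/K^2}$. ∎

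### 6.4 Part (3)

Let $M_t=\max_{s\le t}B_s$. Molchan [Mo] proved that
$$
\mathbb P(M_1\le x)=x^{(1-H)/H+o(1)}\qquad(x\downarrow0).
$$
Since $\beta<1/H-1$, this gives $\mathbb E\,M_1^{-\beta}<\infty$. By time reversal, $M_t-B_t$ has the law of $t^HM_1$. Therefore
$$
A_T:=C_5\int_0^T\big(K(M_t-B_t)\big)^{-\beta}dt\qquad\text{satisfies}\qquad\mathbb E\,A_T=C_KT^{1-H\beta}.
$$
Define $T$ by $T^{1-H\beta}=Z_0=F(Y_0)$, so that $T\to0$ as $Y_0\to\infty$. Since $1-H\beta>H$, the ratio $(Z_0+A_T)/T^H$ tends to $0$ in probability. Also $M_T/T^H$ has the law of $M_1$, which is almost surely positive. So, with probability tending to one,
$$
Z_0+A_T<KM_T,\qquad Z_0+A_T+K\sup_{[0,T]}|B|<F(0). \tag{16}
$$

Assume (16), and suppose that the solution exists on $[0,T]$. Until $Z$ first reaches $F(0)$, the drift in (15) is nonnegative. So $Z_t\ge Z_s+K(B_s-B_t)$ for $s\le t$, and hence $Z_t\ge K(M_t-B_t)$. Inserting this into the upper bound on $g$ gives
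$$
Z_t\le Z_0+A_T-KB_t .
$$
By the second inequality in (16), $Z$ never reaches $F(0)$, so this bound holds on all of $[0,T]$. By the first inequality, $Z$ is negative at a time when $B$ attains $M_T$. This is impossible, so the solution explodes by time $T$. ∎

**Remark.** The smallness of $K$ in Theorem B cannot be dropped in general. For $H=1/2$ and $\gamma=\gamma_c$, the drift in (15) satisfies $g(z)\sim2/((m-1)z)$ as $z\downarrow0$. Feller's test then gives explosion with positive probability when $K^2>4/(m-1)$.
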